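\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tD}{\widetilde{\Delta}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title{Optimal sampling constants for dominating sets in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20}
\keywords{Dominating sets, Bergman space, Fock space, sampling, covering density}

\begin{document}

\begin{abstract}
We determine the order of the logarithm of the best sampling constant for $(\gamma,r)$-dense sets in weighted Bergman spaces, uniformly in the density $\gamma$, the radius $r$ and the weight. For fixed $r$ we show that the constant itself is comparable to a power of $\gamma$, and we identify the exponent in terms of a covering density. In the Fock space this exponent is given by a closed formula.
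\end{abstract}
\maketitle

\section{Introduction}

For $0<p<\infty$ and $\alpha>-1$, consider the weighted Bergman space of the unit disk,
\[
 A^{p,\alpha}=\Big\{f\in\Hol(\DD):\ \|f\|^p=\int_\DD|f|^p\,dA_\alpha<\infty\Big\},
 \qquad dA_\alpha=(1+\alpha)(1-|z|^2)^\alpha dA,
\]
where $dA=dx\,dy/\pi$. A measurable set $E\subset\DD$ is \emph{dominating} if for some $C>0$
\begin{equation}\label{dom}
 \int_E|f|^p\,dA_\alpha\ge C^p\|f\|^p,\qquad f\in A^{p,\alpha}.
\end{equation}
Luecking \cite{Lu} proved that the dominating sets are the relatively dense ones. We study how the sampling constant $C$ depends on the density.

For the Paley-Wiener space, Kovrijkine \cite{Ko} obtained a polynomial dependence by means of the Remez inequality. Hartmann, Kamissoko, Konate and Orsoni \cite{HKKO} brought this method to the Bergman space. Polynomial bounds are also known in Fock-type spaces \cite{JS,KO}, and, with an unspecified exponent, on strongly pseudoconvex domains \cite{GW}.

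Some notation is needed to state the results. Let $\rho(z,w)=|z-w|/|1-\overline zw|$, let $D_{phb}(z,r)=\{w:\rho(z,w)<r\}$, and write $|F|=\int_FdA$. For $0<\gamma,r<1$, a measurable set $E$ is \emph{$(\gamma,r)$-dense} if
\[
 |E\cap D_{phb}(z,r)|\ge\gamma\,|D_{phb}(z,r)|,\qquad z\in\DD .
\]
We denote by $C(\gamma,r)$ the largest $C$ such that \eqref{dom} holds for all $(\gamma,r)$-dense sets. To our knowledge, the best available estimate is the following one.

\begin{thmA}[\cite{HKKO}]
For $p\ge1$ one has $C(\gamma,r)\ge(\gamma/c)^L$, where $c$ depends on $r$ and, with a universal $c_1$,
\[
 L=c_1\frac{1+\alpha}{p}\frac{1}{(1-r)^4}\ln\frac1{1-r}.
\]
\end{thmA}

Our first result is a two-sided estimate in the whole range of the parameters. Put
\[
 Q=\frac{r^2}{1-r}\ln\Big(1+(1-r)\big(\gamma^{-1/4}-1\big)\Big),\qquad
 \Phi=\ln\frac1\gamma+(1+\alpha)Q .
\]

\begin{thm}\label{thm1}
There is an absolute constant $K$ such that for all $0<p<\infty$, $\alpha>-1$ and $0<\gamma,r<1$,
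\[
 \frac{\Phi}{K(1+p)}\le\ln\frac1{C(\gamma,r)^p}\le K\Phi .
\]
\end{thm}

It is elementary that
\begin{equation}\label{Q}
 \frac{r^2}{4}\ln\frac1\gamma\le Q\le\min\Big(\frac{r^2}{4(1-r)}\ln\frac1\gamma,\ r^2\big(\gamma^{-1/4}-1\big)\Big).
\end{equation}
Thus Theorem A holds for all $p>0$ with $c=1$ and $L=\frac Kp\big(1+\frac{(1+\alpha)r^2}{1-r}\big)$, and the order $(1-r)^{-1}$ is optimal. There is also a bound which does not involve $r$:
\[
 C(\gamma,r)^p\ge\gamma^K\exp\big(-K(1+\alpha)\gamma^{-1/4}\big).
\]
Letting $r\to1$ in Theorem \ref{thm1} shows that the power $1/4$ cannot be lowered. For comparison, the bound read off from Luecking's proof in \cite{HKKO} is $\gamma e^{-c_p/\gamma}$.

Our second result gives the exact exponent. Call $\Lambda\subset\DD$ an \emph{$r$-net} if for each $z\in\DD$ there is $\lambda\in\Lambda$ with $\rho(z,\lambda)\le r$. In analogy with Seip's lower density \cite{Se}, define the covering density
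\[
 \theta(r)=\liminf_{t\to1}\ \inf_{\Lambda\ r\text{-net}}\ \frac{\sum_{\lambda\in\Lambda,\,|\lambda|<t}(1-|\lambda|)}{\ln\frac1{1-t}} .
\]
It depends neither on $p$ nor on $\alpha$, and Lemma \ref{lem:theta} shows that
\begin{equation}\label{theta}
 \frac{1-r^2}{2r^2}\le\theta(r)\le\pi\,\frac{1-r^2}{2r^2}.
\end{equation}

\begin{thm}\label{thm2}
Let $0<p<\infty$, $\alpha>-1$, $0<r<1$, and
\[
 L=\frac1p+\frac12\Big\lfloor\frac{1+\alpha}{p\,\theta(r)}\Big\rfloor .
\]
There is $K=K(p,\alpha,r)$ such that $K^{-1}\gamma^L\le C(\gamma,r)\le K\gamma^L$ for all $0<\gamma<1$.
\end{thm}

By \eqref{theta},
\[
 \frac1p+\frac12\Big\lfloor\frac{2(1+\alpha)r^2}{\pi p(1-r^2)}\Big\rfloor\le L\le\frac{1+\alpha r^2}{p(1-r^2)} .
\]
For example, when $p=2$, $\alpha=0$ and $r<1/\sqrt2$, the constant $C(\gamma,r)^2$ is comparable to $\gamma$. Theorem \ref{thm2} also shows that the factor $1+p$ in Theorem \ref{thm1} has the right order. Indeed, if $1+\alpha=p\theta(r)/2$, then $\Phi/\ln C(\gamma,r)^{-p}$ tends to a limit at least $1+p/16$ as $\gamma\to0$.

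We do not have a closed formula for $\theta(r)$. The corresponding planar covering problem was solved by Kershner \cite{Ke}, so that in the Fock space the exponent is explicit (Theorem \ref{thm3}).

The proofs have three ingredients. The first is the weighted inequality used by Berndtsson and Ortega-Cerd\`a \cite{BO} for sampling sequences (see \cite{SV} for $p<1$). It replaces both the Remez inequality and the selection of good disks, and it reduces the lower bound for $C(\gamma,r)$ to the construction of a bounded potential. Potentials of $\chi_E$ were used as local Carleman weights in \cite{GW}. Ours is global, and its sharp estimate, Proposition \ref{prop:large}, is the main new step. The second ingredient is a product of Horowitz type \cite{Ho} that vanishes on an almost optimal net. Its powers give the extremal examples. The third is Lagrange interpolation at points of $E$, which produces the integer part in Theorem \ref{thm2}. Behind it is the principle, known from multiple sampling \cite{BS,ACHK}, that the density of a set limits the order to which a function can vanish on it.

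\section{Weighted inequalities}\label{sec:weights}

Unless stated otherwise, $c$, $K$ and the constants implied by $\lesssim$, $\asymp$ and $O$ are absolute. We set
\[
 a=1+\alpha,\qquad h(z)=1-|z|^2,\qquad d\tau=dA/h^2,\qquad \Delta=\partial\overline\partial,\qquad \tD=h^2\Delta .
\]
Both $\tau$ and $\tD$ are M\"obius invariant, and $\tD\ln h=-1$. Euclidean disks are written $D(z,s)$. We also use the hyperbolic distance $d=\artanh\rho$ and its disks $H(z,R)=D_{phb}(z,\tanh R)$, for which $\tau(H(z,R))=\sinh^2R$. With $\varphi_\lambda(z)=(\lambda-z)/(1-\overline\lambda z)$ and $T_\lambda f=(f\circ\varphi_\lambda)(\varphi_\lambda')^{(2+\alpha)/p}$, we have
\[
 \int_S|T_\lambda f|^pdA_\alpha=\int_{\varphi_\lambda(S)}|f|^pdA_\alpha .
\]

The disk $D_{phb}(z,r)$ has Euclidean center $x=z(1-r^2)/(1-r^2|z|^2)$ and radius $s_x=rh(z)/(1-r^2|z|^2)$. The map $z\mapsto x$ is a bijection of $\DD$, so the pseudohyperbolic disks of radius $r$ are exactly the disks $B_x=B_x^r=D(x,s_x)$, $x\in\DD$. They increase with $r$. Since $s_x/(1-|x|)=r(1+|z|)/(1+r^2|z|)$,
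\begin{equation}\label{Bx}
 r\le\frac{s_x}{1-|x|}\le\frac{2r}{1+r^2},\qquad\text{and}\qquad 1-|\zeta|\ge\frac{(1-r)^2}{2}(1-|x|)\quad(\zeta\in B_x).
\end{equation}

An \emph{$(M,P)$-potential} for $E$ is a real function $\psi$ on $\DD$, with locally bounded distributional Laplacian, such that
\[
 \sup\psi-\inf\psi\le P,\qquad \tD\psi\ge1-M\chi_E .
\]
The next lemma is the argument of \cite{BO}, with the constants recorded.

\begin{lem}\label{lem:BO}
If $E$ has an $(M,P)$-potential, then for every $b>a$ and $f\in A^{p,\alpha}$,
\[
 \|f\|^p\le\frac{b}{b-a}\,Me^{bP}\int_E|f|^pdA_\alpha .
\]
In particular, taking $b=a+1/P$, \eqref{dom} holds with $C^{-p}=Me^{1+2aP}$.
\end{lem}

\begin{proof}
By density we may assume that $f$ is a polynomial. We may also assume $\psi\in C^1\cap W^{2,2}_{loc}$, by elliptic regularity. Let $W=(|f|^2+\eps)^{p/2}h^ae^{b\psi}$. As $\ln(|f|^2+\eps)$ is subharmonic,
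\[
 \tD W\ge W\,\tD\ln W\ge(b-a-bM\chi_E)W\quad\text{a.e.}
\]
Green's formula gives
\[
 \int_{|z|<t}(t^2-|z|^2)\Delta W\,dA=\frac{t^2}{2\pi}\int_0^{2\pi}W(te^{i\vartheta})\,d\vartheta-\int_{|z|<t}W\,dA\le\max_{|z|=t}W .
\]
The last quantity tends to $0$ as $t\to1$, and $W/h$ is integrable, because $a>0$. Hence $(b-a)\int_\DD W h^{-1}dA\le bM\int_EWh^{-1}dA$. Let $\eps\to0$ and use the bound on the oscillation of $\psi$.
\end{proof}

We have two ways of building potentials. The first is the usual radial averaging.

\begin{lem}\label{lem:av}
Let $k\ge0$ be bounded and supported in $[0,t]$, $t<1$, with $\int k(|z|)d\tau(z)=1$. Let $\omega\ge0$ be bounded, and put $k*\omega(z)=\int k(\rho(z,\zeta))\omega(\zeta)d\tau(\zeta)$. Then there is $\psi$ with
\[
 \tD\psi=k*\omega-\omega,\qquad 0\le\psi(z)\le\int\ln^+\frac{t^2}{\rho(z,\zeta)^2}\,\omega(\zeta)\,d\tau(\zeta).
\]
\end{lem}

\begin{proof}
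The function $G(u)=\int\ln^+(|\zeta|^2/u^2)k(|\zeta|)d\tau(\zeta)$ satisfies $0\le G(u)\le\ln^+(t^2/u^2)$, and $\Delta G(|z|)\,dA=k(|z|)\,d\tau-\delta_0$. Take $\psi(z)=\int G(\rho(z,\zeta))\omega(\zeta)d\tau(\zeta)$.
\end{proof}

\begin{prop}\label{prop:small}
Let $0<s\le1/2$ and $0<\sigma\le1$. If $\tau(E\cap D_{phb}(z,s))\ge\sigma\tau(D_{phb}(z,s))$ for all $z$, then $E$ has a $\big(K/\sigma,\,Ks^2\ln(e/\sigma)\big)$-potential.
\end{prop}

\begin{proof}
Let $S=\artanh s$, and let $\mu_z$ be the restriction of $\tau$ to $E\cap H(z,S)$, normalized to have mass one. The measure $\mu=\int\mu_z\,d\tau(z)$ equals $\omega\tau$ with $\omega\le\chi_E/\sigma$, and
\[
 \sinh^2S\le\mu(H(z,2S))\le\sinh^23S,\qquad z\in\DD.
\]
Apply Lemma \ref{lem:av} with $k$ constant on $[0,t)$, $t=\tanh2S$. Then $k*\omega\ge\sinh^2S/\sinh^22S\ge3/16$, and
\[
 0\le\psi(z)\le2\int_0^t\mu(D_{phb}(z,u))\frac{du}{u}\lesssim\int_0^{2s}\min\Big(s^2,\frac{u^2}{\sigma}\Big)\frac{du}u\lesssim s^2\ln\frac e\sigma .
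\]
The function $16\psi/3$ is the required potential.
\end{proof}

For $r$ close to $1$, the disks $B_x$ are almost tangent to the unit circle. This tangency is the source of the power $1/4$.

\begin{prop}\label{prop:large}
If $r\ge1/2$ and $E$ is $(\gamma,r)$-dense, then $E$ has a $(K/\gamma,KP_0)$-potential, where
\[
 P_0=\frac1{1-r}\ln\big(1+(1-r)\gamma^{-1/4}\big).
\]
\end{prop}

\begin{proof}
Throughout the proof $t=1-|x|$, so that $t/2\le s_x<t$. For $S=E$ or $S=\DD$, put $S_x=S\cap B_x$. Then $|S_x|\ge\gamma t^2/4$. Define
\[
 \omega_S(\zeta)=\int_\DD\frac{\chi_{S_x}(\zeta)}{|S_x|}\,\frac{dA(x)}{t}.
\]
If $\zeta\in B_x$, then $|x-\zeta|+1-|\zeta|\le3t$. Conversely, if $|x-\zeta|<(1-|\zeta|)/4$, then $\zeta\in B_x$. These two facts give
\begin{equation}\label{omega}
 \omega_\DD\asymp1/h,\qquad\text{and hence}\qquad \omega_E\le\gamma^{-1}\chi_E\,\omega_\DD\lesssim\chi_E/(\gamma h).
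\end{equation}
Let $J_S(z,x)$ be the mean over $S_x$, with respect to $dA$, of the kernel
\[
 \mathcal K_z(\zeta)=\frac1{h(\zeta)}\ln\frac1{\rho(z,\zeta)^2}=\frac1{h(\zeta)}\ln\Big(1+\frac{h(z)h(\zeta)}{|z-\zeta|^2}\Big).
\]
We claim that
\begin{equation}\label{claim}
 \int_\DD|J_E(z,x)-J_\DD(z,x)|\,\frac{dA(x)}t\lesssim P_0,\qquad z\in\DD .
\end{equation}
Granting this, set $\psi(z)=\int_\DD(J_E-J_\DD)(z,x)\,dA(x)/t$. The same integral over $|x|<1-1/n$ is the Green potential of a bounded, compactly supported density. Letting $n\to\infty$, by dominated convergence, we obtain $\Delta\psi=(\omega_\DD-\omega_E)/h$ in the sense of distributions. By \eqref{omega}, $\tD\psi\ge c-K\chi_E/\gamma$, so $\psi/c$ is the required potential.

To prove \eqref{claim}, fix $z$ and let $y=1-|z|$. Note that $P_0\gtrsim\min(\gamma^{-1/4},(1-r)^{-1})\ge1$.

\emph{Distant disks.} Suppose $\ell=|x-z|\ge2t$. Then $y\le3\ell/2$. For $\zeta\in B_x$ we have
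\[
 |z-\zeta|^{-2}=\ell^{-2}\big(1+O(t/\ell)\big),\qquad \frac{h(z)h(\zeta)}{|z-\zeta|^2}=O(t/\ell).
\]
Thus $\mathcal K_z=h(z)\ell^{-2}+O(yt/\ell^3)$ on $B_x$. The main term cancels in $J_E-J_\DD$, so these $x$ contribute to \eqref{claim} at most
\[
 K\int_{|x-z|\ge2y/3}\frac{y\,dA(x)}{|x-z|^3}\lesssim1 .
\]

\emph{Nearby disks.} On the set $\mathcal N=\{x:|x-z|<2t\}$ we estimate $J_E$ and $J_\DD$ separately. We have $\mathcal K_z(\zeta)\le2y/|z-\zeta|^2$, and $\mathcal K_z(\zeta)\lesssim y^{-1}\ln(y/|z-\zeta|)$ when $|z-\zeta|<y/2$. Hence
\[
 \mathcal K_z(\zeta)\lesssim\int_{|z-\zeta|}^\infty\frac{y}{(y+u)^2}\frac{du}u ,
\]
and by Fubini's theorem
\begin{equation}\label{layer}
 \int_{\mathcal N}J_S(z,x)\frac{dA(x)}t\lesssim\int_0^\infty\frac{y\,I(u)}{(y+u)^2}\frac{du}{u},\qquad
 I(u)=\int_{\mathcal N}\frac{|S_x\cap D(z,u)|}{|S_x|}\frac{dA(x)}t .
\end{equation}
Fix $u$ and put $v=y+u$. Suppose that $x=(1-t)\xi\in\mathcal N$, $|\xi|=1$, and that $B_x\cap D(z,u)$ contains a point $\zeta$. Then $1-|\zeta|\le v$, so \eqref{Bx} gives $t\le2v/(1-r)^2$.

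For fixed $t$, such points $x$ lie on an arc of length $O(\sqrt{tv})$. If $t\le v$, this follows from $|x-z|<2t$. If $t>v$, we use that $|\zeta-x|<t$ is equivalent to $(1-t)|\zeta-\xi|^2<t\,h(\zeta)$. This yields
\[
 |x-(1-t)z|=(1-t)|\xi-z|\le\sqrt{2tv}+u\le3\sqrt{tv},
\]
as required. Integrating in polar coordinates, we find
\[
 I(u)\lesssim\int_0^{2v/(1-r)^2}\min\Big(1,\frac{u^2}{\gamma t^2}\Big)\sqrt{tv}\,\frac{dt}t
 \lesssim v\min\Big(\sqrt{\frac uv}\,\gamma^{-1/4},\frac1{1-r}\Big).
\]
So the range $u\ge y$ contributes at most $K\min(\gamma^{-1/4},(1-r)^{-1})\lesssim P_0$ to \eqref{layer}. After the substitution $u\mapsto yu$, the range $u\le y$ contributes at most a constant times
\[
 \int_0^1\min\Big(\sqrt u\,\gamma^{-1/4},\frac1{1-r}\Big)\frac{du}u
 \le\int_0^1\frac{2\sqrt u\,\gamma^{-1/4}}{1+(1-r)\sqrt u\,\gamma^{-1/4}}\frac{du}u=4P_0 .
\]
This proves \eqref{claim}.
\end{proof}

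\section{Nets and zero sets}

We say that $\Lambda$ \emph{covers at distance $R$} if it is a $(\tanh R)$-net, and we write $\Theta(R)=\theta(\tanh R)$. The function $\Theta$ is nonincreasing. The first lemma is \eqref{theta}. Its lower bound is an area argument of the kind used in \cite[Section 2]{ACHK}.

\begin{lem}\label{lem:theta}
We have $1\le2\,\Theta(R)\sinh^2R\le\pi$.
\end{lem}

\begin{proof}
Let $\Lambda$ cover at distance $R$, and fix $0<t_0<1$. The closed hyperbolic disks of radius $R$ centered at the points $\lambda\in\Lambda$ with $t_0<|\lambda|<t$ cover the annulus $d(0,t_0)+R<d(0,z)<d(0,t)-R$. The integral of $\ln(1/|z|)\,d\tau$ over this annulus is $(\frac12+o(1))\ln\frac1{1-t}$. By superharmonicity, its integral over the disk centered at $\lambda$ is at most
\[
 \sinh^2R\,\ln(1/|\lambda|)\le t_0^{-1}(1-|\lambda|)\sinh^2R .
\]
Letting $t\to1$ and then $t_0\to1$ gives the lower bound.

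In the upper half-plane, the closed hyperbolic disk of radius $R$ about $iy$ has Euclidean center $iy\cosh2R$ and radius $y\sinh2R$. It contains the concentric axis-parallel square of side $\sigma y$, where $\sigma=\sqrt2\sinh2R$. Let
\[
 q=\frac{\cosh2R+\sigma/2}{\cosh2R-\sigma/2},\qquad\text{so that}\qquad\ln q\ge\frac{\sigma}{\cosh2R}.
\]
The squares attached to the points $w_{n,j}=q^{-n}(\sigma j+i)$, with $n\ge0$ and $|j|\le\pi q^n/\sigma+1$, cover $[-\pi,\pi]\times(0,1]$. By the Schwarz-Pick lemma, the points $e^{iw_{n,j}}$, together with finitely many others, cover $\DD$ at distance $R$. The $n$-th level contributes at most $2\pi/\sigma+3q^{-n}$ to $\sum(1-|\lambda|)$. It meets $\{|\lambda|<t\}$ only if $q^n\le1/(1-t)$. Hence
\[
 \Theta(R)\le\frac{2\pi}{\sigma\ln q}\le\frac{\pi\cosh2R}{\sinh^22R}\le\frac{\pi}{2\sinh^2R}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:zero}
For $R'>R>0$ there exist $0<\beta<\Theta(R)$ and $g\in\Hol(\DD)$, $g\not\equiv0$, such that $gh^\beta$ is bounded and the zero set of $g$ covers at distance $R'$.
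\end{prop}

\begin{proof}
Put $y(z)=\ln(1/|z|)$. On $\DD\setminus\{0\}$ we compare the line element $ds$ of $d$ with $ds_*$, where
\[
 ds=\frac{|dz|}{2|z|\sinh y}\le ds_*=\frac{|dz|}{2|z|y}.
\]
The covering maps $z\mapsto z^n$ are local isometries for $ds_*$. Choose $\eps>0$ with $(1+\eps)R+\eps\le R'$. Let $z^*$ be the point with the same argument as $z$ and with $y(z^*)=e^{-2\eps}y(z)$. The segment $[z,z^*]$ has $ds_*$-length $\eps$.

Choose $y_0>0$ so small that $\sinh y\le(1+\eps)y$ and $y\le(1+\eps/2)(1-|z|)$ at all points within distance $R$ of $\{y\le y_0\}$. The points within distance $R$ of the annulus $\mathcal A_N=\{y_0/N\le y\le y_0\}$ satisfy $|z|<1-\kappa/N$, with $\kappa>0$ independent of $N$. Use the definition of $\Theta(R)$ with a suitable $t$ close to $1$, and put $N=\lfloor\kappa/(1-t)\rfloor\ge2$. We get a finite set $F$, lying within distance $R$ of $\mathcal A_N$, such that each point of $\mathcal A_N$ is within distance $R$ of $F$ and
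\[
 \sum_{\lambda\in F}(1-|\lambda|)\le(1+\eps/2)\,\Theta(R)\ln N .
\]
Let $B$ be the Blaschke product with zeros $\lambda^*$, $\lambda\in F$. Then $|B(0)|\ge N^{-\beta}$, where $\beta=e^{-2\eps}(1+\eps/2)^2\Theta(R)<\Theta(R)$. Following Horowitz \cite{Ho}, set
\[
 g(z)=\prod_{n\ge0}\frac{B(z^{N^n})}{B(0)} .
\]
Since $B(w)/B(0)=1+O_B(|w|)$, the product converges, and the factors with $N^n>1/(1-|z|)$ have a product bounded independently of $z$. Each remaining factor has modulus at most $N^\beta$. Hence $gh^\beta$ is bounded.

If $y(z)\le y_0$, then $z^{N^n}\in\mathcal A_N$ for some $n\ge0$. Join this point by a geodesic of length at most $R$ to some $\lambda\in F$, and continue radially to $\lambda^*$. The path has $ds_*$-length at most $R'$, and it lifts to a path of the same $ds_*$-length from $z$ to a zero of $g$. Multiplying $g$ by a polynomial takes care of the compact set $\{y\ge y_0\}$.
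\end{proof}

\begin{lem}\label{lem:cont}
The function $\Theta$ is continuous from the right.
\end{lem}

\begin{proof}
Suppose $\Theta(R')<\beta$ for all $R'>R$. We must show $\Theta(R)\le\beta$. Proposition \ref{prop:zero} provides functions $g_n$ with $\sup|g_n|h^\beta=1$ whose zeros cover at distance $R+1/n$. Replacing $g_n$ by $(g_n\circ\varphi_\lambda)(\varphi_\lambda')^\beta$ for a suitable $\lambda$, we may assume $|g_n(0)|\ge1/2$. A subsequence converges locally uniformly to some $g$ with $|g|\le h^{-\beta}$ and $|g(0)|\ge1/2$, whose zero set $\Lambda$ covers at distance $R$. For $0<\eps<1$, Jensen's formula on the circle of radius $t'=1-\eps(1-t)$ gives
\[
 (1-\eps)\sum_{\lambda\in\Lambda,\,|\lambda|<t}(1-|\lambda|)\le\sum_{\lambda\in\Lambda,\,|\lambda|<t}\ln\frac{t'}{|\lambda|}\le\ln2+\beta\ln\frac1{\eps(1-t)} .
\]
Let $t\to1$ and then $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:dense}
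Let $r=\tanh R$ and $0<\delta\le\min(R,1)$. If $\Lambda$ covers at distance $R+\delta$, then $E=\bigcup_{\lambda\in\Lambda}H(\lambda,3\delta)$ is $\big(c\,\delta^2(1-r)^4/r^2,\ r\big)$-dense.
\end{lem}

\begin{proof}
Given $H(z,R)=B_x$, pick $\lambda\in\Lambda$ with $d(z,\lambda)\le R+\delta$. The geodesic from $z$ to $\lambda$ contains a point $\zeta$ with $d(z,\zeta)\le R-\delta$ and $d(\zeta,\lambda)\le2\delta$. Then $H(\zeta,\delta)\subset E\cap B_x$. By \eqref{Bx},
\[
 |H(\zeta,\delta)|\gtrsim\delta^2(1-|\zeta|)^2\gtrsim\delta^2(1-r)^4(1-|x|)^2,\qquad |B_x|\le4r^2(1-|x|)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We abbreviate $\Gamma=\ln C(\gamma,r)^{-p}$.

\subsection{The inequality $\Gamma\lesssim\Phi$}
Let $E$ be $(\gamma,r)$-dense, and put $\eps=1-\gamma$.

Assume first that $\eps\ge1/800$. Then $\ln(1/\gamma)\gtrsim1$ and $\gamma^{-1/4}-1\gtrsim\gamma^{-1/4}$. If $r\ge1/2$, apply Proposition \ref{prop:large}. If $r\le1/2$, then $h$ varies by a bounded factor on each $B_x$, and Proposition \ref{prop:small} applies with $s=r$ and $\sigma=c\gamma$. In both cases $E$ has a $(K/\gamma,KQ)$-potential, and Lemma \ref{lem:BO} gives $\Gamma\lesssim\Phi$.

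Now let $\eps<1/800$ and $F=\DD\setminus E$. We have $|F\cap B_x^r|\le4\eps r^2(1-|x|)^2$, and $h\ge(1-|x|)/5$ on $B_x^{r/2}$. Therefore
\begin{equation}\label{sparse}
 \tau(F\cap D_{phb}(z,r/2))\le100\,\eps r^2,\qquad z\in\DD.
\end{equation}
Put $\eta=100\eps(4+ar^2)$. By \eqref{Q}, $\eta\le400\Phi$. We use the large sieve argument (compare \cite{AS}). Subharmonicity of $|T_zf|^p$ gives
\[
 |f(z)|^ph(z)^{2+\alpha}\le\frac{1}{1-(1-r^2/4)^a}\int_{D_{phb}(z,r/2)}|f|^pdA_\alpha
 \le\frac{4+ar^2}{ar^2}\int_{D_{phb}(z,r/2)}|f|^pdA_\alpha .
\]
Integrating over $F$ against $a\,d\tau$ and using \eqref{sparse}, we get $\int_F|f|^pdA_\alpha\le\eta\|f\|^p$. If $\eta\le1/2$, it follows that $\Gamma\le2\eta\lesssim\Phi$.

If $\eta>1/2$, then $\Phi\gtrsim1$. By \eqref{sparse}, Proposition \ref{prop:small} applies with $s=r\sqrt{200\eps}\le r/2$ and $\sigma=1/2$. Lemma \ref{lem:BO} then gives $\Gamma\lesssim1+a\eps r^2\lesssim\Phi$.

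\subsection{The inequality $\Phi\lesssim(1+p)\Gamma$}
We first check that
\begin{equation}\label{trivial}
 \Gamma\ge\ln(1/\gamma).
\end{equation}
For $\gamma<\gamma'<1$ and $t<1$, let $E_N=\{z\in\DD:\ |z|>t\text{ or }N\Re z\in[0,\gamma']+\ZZ\}$. The disks $B_x$ which meet $\{|z|\le t\}$ have radii bounded below, so $E_N$ is $(\gamma,r)$-dense for large $N$. Testing on $f=1$ and letting $N\to\infty$ gives $C(\gamma,r)^p\le\gamma'+(1-t^2)^a$. This proves \eqref{trivial}.

It remains to show that $aQ\lesssim(1+p)\Gamma$. Let $K_0\ge3$ be a large absolute constant, to be fixed below.

\emph{Case 1: $\gamma^{1/4}\ge1/(2K_0)$.} By \eqref{Q}, $Q\lesssim r^2(1-\gamma)$, with a constant depending on $K_0$. Let $s=r\sqrt{1-\gamma}/4$. A disk $B_x$ which meets $D(0,s)$ has radius at least $r/4$, so $\DD\setminus D(0,s)$ is $(\gamma,r)$-dense. Testing on $f=1$ gives $\Gamma\ge as^2\gtrsim aQ$.

\emph{Case 2: $\gamma^{1/4}<1/(2K_0)$.} Put
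\[
 r_1=\min(r,\,1-K_0\gamma^{1/4}),\qquad X=(1-r_1)\gamma^{-1/4}\ge K_0,\qquad V=\frac{r_1^2}{1-r_1^2}.
\]
If $r_1=r$, then $Q\le4V\ln X$. If $r_1<r$, then $r_1\ge1/2$ and $Q\le\gamma^{-1/4}=K_0/(1-r_1)\le6K_0V$. So in both cases
\begin{equation}\label{QV}
 Q\le6K_0V\ln X .
\end{equation}
Moreover, every $(4\gamma,r_1)$-dense set is $(\gamma,r)$-dense. Indeed, when $r_1<r$, the radius of $B_x^{r_1}$ is at least half that of $B_x^r$, by \eqref{Bx}.

Let $R_1=\artanh r_1$ and $s=r_1/4$. Since $3s\le\frac34\min(1,R_1)$, Lemma \ref{lem:theta} gives $\Theta_1:=\Theta(R_1-3s)\le1/(c_1V)$ with an absolute $c_1>0$. Take $g$ from Proposition \ref{prop:zero}, with $R=R_1-3s$ and $R'=R_1-2s$. Let $\Lambda$ be a maximal subset of its zero set with mutual distances at least $2s$. Then $\Lambda$ covers at distance $R_1$, and the disks $H(\lambda,s)$ are disjoint. Put
\[
 m=\lfloor a/(p\Theta_1)\rfloor,\qquad f=g^m .
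\]
Then $f\in A^{p,\alpha}$ because $pm\beta<a$, and $pm\ge c_1aV-p$.

Let $\delta=K_1r_1/X^2$ and $E=\bigcup_{\lambda\in\Lambda}H(\lambda,3\delta)$. We choose the absolute constant $K_1$ so that the density in Lemma \ref{lem:dense}, namely $c\delta^2(1-r_1)^4/r_1^2=cK_1^2\gamma$, equals $4\gamma$. We then fix $K_0$ with $K_0\ge24K_1$ and $c_1\ln K_0\ge2$. This ensures that
\[
 \kappa:=\frac{\tanh3\delta}{\tanh s}\le\frac1X .
\]
In particular $\delta\le\min(R_1,1)$, so Lemma \ref{lem:dense} applies and $E$ is $(\gamma,r)$-dense.

For $\lambda\in\Lambda$, the function $T_\lambda f(z)/z^m$ is holomorphic, so its $p$-th power means over circles are nondecreasing. Also $h(\kappa z)^\alpha\le e^{2as^2}h(z)^\alpha$ for $|z|\le s$. The substitution $z\mapsto\kappa z$ therefore gives
\[
 \int_{H(\lambda,3\delta)}|f|^pdA_\alpha\le X^{-pm}e^{2as^2}\int_{H(\lambda,s)}|f|^pdA_\alpha .
\]
We sum over $\lambda$ and use $2s^2\le V$ and $X\le1/\gamma$ to obtain
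\[
 \Gamma\ge pm\ln X-aV\ge\frac{c_1}2aV\ln X-p\ln\frac1\gamma .
\]
Together with \eqref{trivial} and \eqref{QV}, this gives $aQ\lesssim(1+p)\Gamma$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

In this section constants may depend on $p$, $\alpha$ and $r$, but not on $\gamma$, $E$ or $f$. Dependence on the auxiliary parameter $\delta$ is shown by a subscript. Let $R=\artanh r$ and $m=\lfloor a/(p\Theta(R))\rfloor$. We have to prove that $C(\gamma,r)^p\asymp\gamma^{1+pm/2}$.

\subsection{The lower bound}\label{sec:lower}
Since $p(m+1)\Theta(R)>a$, Lemma \ref{lem:cont} allows us to fix $0<\eps<1/2$ and $\beta,b>0$ with
\[
 \beta<\Theta(R+2\eps),\qquad a<b\beta,\qquad b<p(m+1).
\]
Let $k(u)$ be the multiple of $(1-u)\chi_{[0,t)}(u)$ with $\int k(|z|)d\tau=1$. We have $\int_{|z|<t}(1-|z|)d\tau\sim\frac12\ln\frac1{1-t}$, and M\"obius images of nets are nets. So we can fix $t$ such that
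\begin{equation}\label{kernel}
 \sum_{\lambda\in\Lambda}k(\rho(z,\lambda))\ge2\beta,\qquad z\in\DD,
\end{equation}
for every $\Lambda$ which covers at distance $R+2\eps$.

Let $E$ be $(\gamma,r)$-dense and $0<\delta\le\eps/8$. For each $z$ we have $\tau(E\cap H(z,R))\gtrsim\gamma$, and $H(z,R)$ is covered by $O_\delta(1)$ disks $H(\lambda,\delta)$ with centers in $H(z,R)$. Hence, for a suitable $c_\delta>0$, the points $\lambda$ with
\begin{equation}\label{good}
 \tau(E\cap H(\lambda,\delta))\ge c_\delta\gamma
\end{equation}
cover at distance $R$. Let $\Lambda$ be a maximal set of such points with mutual distances at least $2\eps$. It covers at distance $R+2\eps$.

\emph{Step 1: reduction to small disks.} Let $\Omega=\bigcup_{\lambda\in\Lambda}H(\lambda,\delta)$ and $\omega=\chi_\Omega/\sinh^2\delta$. Convolutions of radial functions commute, so $k*\omega(z)$ is the $\tau$-mean over $H(z,\delta)$ of the sum in \eqref{kernel}. Thus $k*\omega\ge2\beta$.

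The function $\psi$ of Lemma \ref{lem:av} is bounded at $z$ by the sum, over $\lambda\in\Lambda$, of the $\tau$-means of $\ln^+(t^2/\rho(z,\cdot)^2)$ on $H(\lambda,\delta)$. Only $O(1)$ terms are nonzero. The terms with $d(z,\lambda)\ge\eps$ are $O(1)$. There is at most one other term, and by rearrangement it is at most $2\ln(1/\delta)+O(1)$. So $\psi/(2\beta)$ is a $\big(K\delta^{-2},\,\beta^{-1}\ln(1/\delta)+K\big)$-potential for $\Omega$. Lemma \ref{lem:BO}, with $b\beta$ in place of $b$, yields
\begin{equation}\label{step1}
 \|f\|^p\lesssim\delta^{-b-2}\int_\Omega|f|^pdA_\alpha\lesssim\delta^{-b}\sum_{\lambda\in\Lambda}\ \sup_{H(0,\delta)}|T_\lambda f|^p .
\end{equation}

\emph{Step 2: interpolation.} Fix $\lambda\in\Lambda$. Let $F=T_\lambda f$ and $S=\varphi_\lambda(E)\cap H(0,\delta)$. By \eqref{good}, $\sigma:=|S|\gtrsim_\delta\gamma$. On a subset of $S$ of measure at least $\sigma/2$ we have
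\[
 |F|^p\le\frac2\sigma\int_S|F|^pdA .
\]
In this subset we can successively pick points $z_0,\dots,z_m$ whose mutual Euclidean distances are at least $\sqrt{\sigma/(2m+2)}$. The Lagrange polynomial $\Pi$ of $F$ at these points satisfies
\[
 \sup_\DD|\Pi|^p\lesssim\sigma^{-1-pm/2}\int_S|F|^pdA .
\]
For $z\in H(0,\delta)$, Hermite's remainder formula gives
\[
 |F(z)-\Pi(z)|=\bigg|\frac1{2\pi i}\int_{|\zeta|=\eps/2}\prod_{j=0}^m\frac{z-z_j}{\zeta-z_j}\,\frac{F(\zeta)}{\zeta-z}\,d\zeta\bigg|\lesssim\delta^{m+1}\max_{|\zeta|=\eps/2}|F(\zeta)| .
\]
Estimating the maximum by subharmonicity, we arrive at
\[
 \sup_{H(0,\delta)}|T_\lambda f|^p\le K_\delta\,\gamma^{-1-pm/2}\int_{E\cap H(\lambda,\delta)}|f|^pdA_\alpha+K\delta^{p(m+1)}\int_{H(\lambda,\eps)}|f|^pdA_\alpha .
\]
The disks $H(\lambda,\eps)$ are disjoint, so \eqref{step1} implies
\[
 \|f\|^p\le K_\delta\,\gamma^{-1-pm/2}\int_E|f|^pdA_\alpha+K\delta^{p(m+1)-b}\|f\|^p .
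\]
Since $b<p(m+1)$, we can fix $\delta$, depending only on $p,\alpha,r$, so that the last term is at most $\|f\|^p/2$. The lower bound follows.

\subsection{The upper bound}
If $m=0$, this is \eqref{trivial}. Let $m\ge1$. As $C(\gamma,r)\le1$, we may assume that $\gamma$ is small. Put $\delta=K\sqrt\gamma\le\min(R,1/48)$. Take $g$ from Proposition \ref{prop:zero} with $R'=R+\delta$, and let $\Lambda$ be its zero set. By Lemma \ref{lem:dense}, $E=\bigcup_{\lambda\in\Lambda}H(\lambda,3\delta)$ is $(\gamma,r)$-dense for a suitable $K$. Moreover $f=g^m\in A^{p,\alpha}$, because $pm\beta<pm\Theta(R)\le a$. This includes the case where $a/(p\Theta(R))$ is an integer.

The set $\Lambda$ need not be separated, so let $n(\lambda)$ be the number of its points in $D_{phb}(\lambda,1/16)$. Dividing $T_\lambda f$ by Blaschke factors of the disk $D(0,1/2)$, we get
\[
 |T_\lambda f(z)|\le(6\delta)^m\,4^{1-n(\lambda)}\max_{|\zeta|\le1/2}|T_\lambda f(\zeta)|,\qquad|z|\le3\delta .
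\]
By subharmonicity,
\[
 \int_E|f|^pdA_\alpha\lesssim\delta^{2+pm}\sum_{\lambda\in\Lambda}4^{-pn(\lambda)}\int_{D_{phb}(\lambda,3/4)}|f|^pdA_\alpha .
\]
Each disk $D_{phb}(z,3/4)$ splits into $O(1)$ sets of pseudohyperbolic diameter less than $1/16$. If one of them contains $n$ points of $\Lambda$, the sum of $4^{-pn(\lambda)}$ over these points is at most $n4^{-pn}\lesssim1$. Thus $\sum_\lambda4^{-pn(\lambda)}\chi_{D_{phb}(\lambda,3/4)}\lesssim1$, and $\int_E|f|^pdA_\alpha\lesssim\gamma^{1+pm/2}\|f\|^p$. \qed

\section{Comments on other spaces}

\subsection{Fock spaces}
For $\alpha>0$, let $\mathcal F^{p,\alpha}$ be the space of entire functions in $L^p(e^{-p\alpha|z|^2/2}dA)$. Define $(\gamma,r)$-density with Euclidean disks of radius $r>0$, and let $C_{\mathcal F}(\gamma,r)$ be the best sampling constant for such sets. Polynomial lower bounds, with an exponent $O(r^2)$ for large $r$, are known (see \cite{JS,KO} and \cite[Section 4]{HKKO}). Here is the exact exponent.

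\begin{thm}\label{thm3}
For $p,\alpha,r>0$ and $0<\gamma<1$, with constants depending on $p,\alpha,r$,
\[
 C_{\mathcal F}(\gamma,r)\asymp\gamma^{1/p+m/2},\qquad m=\Big\lfloor\frac{3\sqrt3}{2\pi}\,\alpha r^2\Big\rfloor .
\]
\end{thm}

\begin{proof}
Put $a=p\alpha/2$ and $\Theta(r)=\pi/(3\sqrt3\,r^2)$, so that $m=\lfloor a/(p\Theta(r))\rfloor$. Replace $d$ and $\rho$ by the Euclidean distance, $\tau$ by $A$, and $\tD$ by $\Delta$. Use the translations $T_\lambda f(z)=f(z+\lambda)e^{-\alpha\overline\lambda z-\alpha|\lambda|^2/2}$.

Lemma \ref{lem:av} is unchanged, with any $t>0$. Lemma \ref{lem:BO} also holds. Indeed, the function $W=(|f|^2+\eps)^{p/2}e^{-a|z|^2+b\psi}$ is integrable and satisfies $\Delta W\ge(b-a-bM\chi_E)W$. For a smooth cutoff $\chi$ we have $\int\chi(z/t)\Delta W\,dA\to0$ as $t\to\infty$, which replaces Green's formula.

Kershner's theorem \cite{Ke} says that the least number of disks of radius $r$ needed to cover a disk of radius $t$ is asymptotic to $2\Theta(r)t^2$ as $t\to\infty$. Hence, for $\beta<\Theta(r+2\eps)$ and large $t$, the kernel $k=t^{-2}\chi_{[0,t)}$ satisfies \eqref{kernel} for all sets covering at distance $r+2\eps$. Since $\Theta$ is continuous, Section \ref{sec:lower} now applies word for word, with $R=r$, and gives the lower bound.

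For the upper bound, let $\delta$ be small, and let $\Lambda$ be the hexagonal lattice with covering radius $r+\delta$. Its cell has Lebesgue area $\frac{3\sqrt3}{2}(r+\delta)^2$. By Legendre's relation and the rotational symmetry of $\Lambda$, its Weierstrass function $\sigma_\Lambda$ is such that $|\sigma_\Lambda(z)|e^{-\Theta(r+\delta)|z|^2}$ is $\Lambda$-periodic. Since $pm\Theta(r+\delta)<a$, we have $f=\sigma_\Lambda^m\in\mathcal F^{p,\alpha}$. As in Lemma \ref{lem:dense}, $E=\bigcup_\lambda D(\lambda,3\delta)$ is $(\delta^2/r^2,r)$-dense. The disks $D(\lambda,r/2)$ are disjoint, and $T_\lambda f$ vanishes to order $m$ at $0$. Hence
\[
 \int_E|f|^pe^{-a|z|^2}dA\lesssim\delta^{2+pm}\int_\CC|f|^pe^{-a|z|^2}dA ,
\]
and it remains to take $\delta=r\sqrt\gamma$.
\end{proof}

\subsection{Dirichlet spaces}
Following \cite[Section 4]{HKKO}, one may ask for the best constant, over all $(\gamma,r)$-dense sets, in
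\[
 |f(0)|^p+\int_E|f'|^pdA_\alpha\ge C^p\Big(|f(0)|^p+\int_\DD|f'|^pdA_\alpha\Big),\qquad f'\in A^{p,\alpha}.
\]
Every function in $A^{p,\alpha}$ has a primitive vanishing at $0$, so this constant equals $C(\gamma,r)$. Theorems \ref{thm1} and \ref{thm2} therefore hold unchanged for weighted Dirichlet and Besov spaces.

\end{document}
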